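# The Optimal Degree of Monetary Discretion under Persistent Private Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much discretion should a central bank have when its private information is persistent? Athey, Atkeson and Kehoe (2005) show that with independent shocks the optimal rule is a fixed inflation cap, which leaves no discretion when shocks are small relative to the inflation bias. This paper solves their quadratic model in that small-shock region for a continuum of autoregressive shocks, without transfers. With uniform innovations, the solution covers every degree of persistence and every discount factor of at least one half. Other densities are covered under an explicit condition. The optimal mechanism is unique, deterministic and recursive. Any persistence eliminates pooling at a cap, and under a unit root the bank's response to shocks converges to the full-information response. I also derive the leading-order welfare loss in closed form.

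**Keywords:** Rules versus discretion, Dynamic delegation, Persistent private information.

**JEL classification:** D82; E52; E58.

## 1 Introduction

A central bank that is free to choose inflation is tempted to surprise the public (Kydland and Prescott, 1977; Barro and Gordon, 1983). A rigid rule removes the temptation, but wastes whatever the bank privately knows (Canzoneri, 1985). Athey, Atkeson and Kehoe (2005), henceforth AAK, find the optimal compromise when private information is independent over time. Under a hazard rate condition, it is a fixed inflation cap. When private information is unimportant relative to the temptation, the cap always binds.

Independence matters for this conclusion, as an example shows. Suppose that desirable inflation $\theta_t$ is a random walk observed only by the bank. The bank and society share the period loss
$$\tfrac12(b+x_t-\mu_t)^2+\tfrac12(\mu_t-\theta_t)^2,$$
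where $\mu_t$ is inflation and $x_t$ is expected inflation. They discount by $\delta$. Consider a rule that sets a target equal to the previously reported state plus a constant $c$, and moves inflation from the target by half of the currently reported innovation. This is the response that would be optimal under full information.

Exaggerating today's innovation yields a marginal gain of $(b-c)/2$. It also raises every future target. Since those targets are already too high by $c$, the marginal cost is $\delta c/(1-\delta)$. The bank's payoff is concave in its reports, so it is truthful when $c=b(1-\delta)/(1+\delta)$. For $\delta=0.98$, about one percent of the usual inflation bias sustains the full-information response.

Under persistence, then, a future inflation bias deters present temptation. The design problem is to decide how much bias to promise, and after which histories.

This paper solves that problem for AR(1) shocks whose innovations are small relative to $b$. This is the region in which AAK prescribe no discretion. It also contains two natural limits: persistence tending to one with the variance of the state fixed, and increasingly frequent decisions. Theorem 1 identifies the exact optimum among all mechanisms, including random ones. History matters through the last reported state and one multiplier, and inflation is strictly increasing in the current shock whenever there is any persistence. Proposition 1 shows that under a unit root the optimum converges to the rule in the example. Theorem 2 gives leading-order formulas for the welfare loss and for the growth of discretion.

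Three papers are closest. Halac and Yared (2014) show that persistence makes optimal fiscal rules history dependent for a present-biased government. Their characterization of the dynamics is for two shocks, and they extend part of the analysis to a continuum. Clayton and Schaab (2025) allow a central bank persistent private information and implement the full-information allocation with a dynamic inflation target. Their implementation uses transfers, which are unavailable here. Waki, Dennis and Fujiwara (2018) obtain history-dependent inflation bounds from a forward-looking Phillips curve with independent shocks. To my knowledge, the AAK problem with a continuum of persistent shocks and no transfers has not previously been solved. The idea that the public's inferences can restrain a central bank goes back to Cukierman and Meltzer (1986) and Vickers (1986).

On the technical side, I use the cumulative Lagrange multipliers of Amador, Werning and Angeletos (2006) and Amador and Bagwell (2013), and carry a multiplier as a state variable, as in Marcet and Marimon (2019). The local incentive constraint is the dynamic envelope condition (Eső and Szentes, 2007; Kapička, 2013; Pavan, Segal and Toikka, 2014). Local constraints are often insufficient when types are highly persistent (Battaglini and Lamba, 2019). Most of the work therefore goes into a curvature bound on the value function that is sharp enough to exclude all deviations, uniformly in persistence and patience.

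## 2 Model

Time is $t=0,1,\dots$. The central bank privately observes
$$\theta_t=\rho\theta_{t-1}+\varepsilon_t,\qquad \theta_{-1}=0,\quad \rho\in[0,1].$$
The innovations are i.i.d. with density $f(\varepsilon)=\varphi(\varepsilon/\sigma)/\sigma$ on an interval $E$.

Let $s_t=\mu_t-x_t$ be surprise inflation, and let $z_t=\mu_t-\theta_t$ be excess inflation. The bank and society share the discount factor $\delta$ and the period payoff $-\frac A2(U-s_t)^2-\frac12z_t^2$, where $A,U>0$. The quadratic benchmark of AAK has $A=1$ and $\rho=0$.

Put $b=AU$, $\kappa=1/(1+A)$ and $d=1-\delta\rho^2$. Write $c_t=x_t-\rho\theta_{t-1}$ for the inflation bias. Up to a constant, the period payoff is $\pi(c_t,s_t,\varepsilon_t)$, where
$$\pi(c,s,\varepsilon)=bs-\tfrac A2s^2-\tfrac12(c+s-\varepsilon)^2 .$$

**Timing.** Society commits to a mechanism. Each period then proceeds as follows.

1. The public sets $x_t$ equal to the expectation of $\mu_t$, given the public history and truthful reporting.
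2. The bank observes $\varepsilon_t$ and publicly reports $\hat\varepsilon_t\in E$.
3. A public lottery is drawn, and the mechanism sets $\mu_t$ as a measurable function of all reports and lotteries so far.

**Assumption 1.** The density $\varphi$ is positive and continuously differentiable on a compact interval, with mean zero and variance one. Also, $\delta\in[1/2,1)$.

**Definition 1 (Optimal Mechanism).** A mechanism is *incentive compatible* if, after every truthful history, continued truth-telling maximizes the bank's expected payoff and gives $\sum_t\delta^t(\mu_t^2+x_t^2)$ a finite expectation. It is *optimal* if it maximizes $W=\mathbb E\sum_t\delta^t\pi(c_t,s_t,\varepsilon_t)$ among incentive compatible mechanisms.

### 2.1 Implementability

Besides $W$, the relevant statistic of a mechanism is
$$V=\mathbb E\sum_t(\delta\rho)^tz_t .$$
Let $v(\varepsilon)$ and $V(\varepsilon)$ denote the expectations defining $W$ and $V$, conditional on $\varepsilon_0=\varepsilon$.

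**Lemma 1.** *In an incentive compatible mechanism, $v$ is Lipschitz and $v'(\varepsilon)=V(\varepsilon)$ almost everywhere.*

*Proof.* Type $\tilde\varepsilon$ can report $\varepsilon$ and then report all later innovations truthfully. Relative to type $\varepsilon$, this leaves each $s_t$ unchanged and lowers $z_t$ by $\rho^t(\tilde\varepsilon-\varepsilon)$. Hence
$$v(\tilde\varepsilon)\ge v(\varepsilon)+(\tilde\varepsilon-\varepsilon)V(\varepsilon)-\frac{(\tilde\varepsilon-\varepsilon)^2}{2d}.$$
Thus $v(\varepsilon)+\varepsilon^2/(2d)$ is convex, with the finite subgradient $V(\varepsilon)+\varepsilon/d$ at every point of $E$, including the endpoints. ∎

After a first report $\varepsilon$ and the first lottery, subtract $\rho^t\varepsilon$ from $\mu_t$, $x_t$ and $\theta_t$ for all $t\ge1$. What remains is again an incentive compatible mechanism. If its statistics are $(W^+,V^+)$, then
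$$v(\varepsilon)=\mathbb E[\pi+\delta W^+\mid\varepsilon],\qquad v'(\varepsilon)=\mathbb E[z_0+\delta\rho V^+\mid\varepsilon].\tag{1}$$

## 3 The Value of Discretion

### 3.1 First Best

Whenever $\mathbb Es=0$,
$$\mathbb E\pi(c,s,\varepsilon)=-\frac{(1-\kappa)\sigma^2}2-\frac{c^2}2-\frac{\mathbb E(s-\kappa\varepsilon)^2}{2\kappa}.\tag{2}$$
With public information, society would therefore choose $c=0$ and $s=\kappa\varepsilon$. I call $s'(\varepsilon)/\kappa$ the *degree of discretion*. The *loss* of a mechanism is its per-period shortfall from the first best,
$$L=-\tfrac12(1-\kappa)\sigma^2-(1-\delta)W.$$
The no-discretion rule $\mu_t=\rho\theta_{t-1}$ has loss $\kappa\sigma^2/2$.

### 3.2 Second Best

With private information, society disciplines the bank by promising a value of $V$. Let $\eta$ be the marginal welfare cost of this promise, and let $Q(\eta)$ be the amount promised.

**Definition 2 (Recursive Mechanism).** A *recursive mechanism* consists of an interval $[0,\eta^\circ]$ and continuous functions $c(\eta)$, $s(\eta,\varepsilon)$ and $h(\eta,\varepsilon)\in[0,\eta^\circ]$. Starting from $\eta_0=0$ and $\hat\theta_{-1}=0$, it sets
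$$x_t=\rho\hat\theta_{t-1}+c(\eta_t),\qquad \mu_t=x_t+s(\eta_t,\hat\varepsilon_t),$$
$$\hat\theta_t=\rho\hat\theta_{t-1}+\hat\varepsilon_t,\qquad \eta_{t+1}=h(\eta_t,\hat\varepsilon_t).$$

Fix $\eta$, and let primes denote derivatives in $\varepsilon$, understood almost everywhere. Attach a multiplier $\nu$ to $\mathbb Es=0$. Attach a multiplier $g(\varepsilon)$, vanishing at both ends of $E$, to the envelope condition. Write
$$z=c+s-\varepsilon,\qquad P=b-As-z,\qquad w=Q(h),\qquad \Lambda=1+\frac{(gf)'}{f}.$$
Here $P$ is the marginal temptation to inflate. The optimality conditions are
$$Ps'=\delta\rho w+\delta hw',\tag{3}$$
$$\Lambda P+\eta+g=\nu,\qquad \Lambda h=\rho(\eta+g),\tag{4}$$
$$\mathbb Es=0,\qquad c=\eta+\mathbb E[gs'],\tag{5}$$
$$Q(\eta)=c+\delta\rho\,\mathbb Ew.\tag{6}$$
Equation (3) balances the gain from exaggeration against its two costs: a higher forecast of the state and a change in the promise. Equations (4) and (5) contain society's first-order conditions, and (6) says that promises are kept.

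## 4 Optimal Mechanisms

The shape of the density enters through its Stein kernel (Stein, 1986),
$$\tau(e)=-\frac1{\varphi(e)}\int_{-\infty}^e u\,\varphi(u)\,du .$$
Let $\tau'_+$ and $\tau'_-$ be the positive and negative parts of $\tau'$ on the support of $\varphi$. Define $K$, $\gamma>0$ and $\omega$ by
$$K=\max\tau'_-+\max\varphi\cdot\!\int\tau'_+,\qquad \gamma(\gamma+d)=\frac{\sigma^2}{\kappa b^2},\qquad \omega=\frac{K\sigma d}{b(\gamma+d)^2}.$$

**Theorem 1 (Optimal Mechanism).** *Fix $\varphi$, $\kappa$ and $\bar\omega<1$. There is $\zeta>0$, independent of $\delta$ and $\rho$, such that the following holds whenever $\sigma/b\le\zeta$ and $\omega\le\bar\omega$.*

*(i) An optimal mechanism exists and is unique up to null events. It is recursive and solves (3)–(6).*

*(ii) In every state, $P>0$ and $0\le s'\le\kappa$.*

*(iii) If $\rho=0$, then $s\equiv0$. If $\rho>0$, then $s(\eta,\cdot)$ is strictly increasing in every state.*

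*Proof.* See the Appendix. ∎

In AAK's solution, each type either plays its static best response, $P=0$, or is pooled at the cap. With persistence, no type does either, after any history.

The condition on $\omega$ is used only to exclude nonlocal deviations. Setting $u^2=\gamma/(\gamma+d)$ gives $\omega=K\sqrt\kappa\,u(1-u^2)$. Also, $(\gamma+d)^2$ exceeds both $d^2$ and $\gamma(\gamma+d)$. Hence
$$\omega\le K\min\Big\{\frac{2\sqrt\kappa}{3\sqrt3},\ \frac{\sigma}{bd},\ \frac{\kappa bd}{\sigma}\Big\}.$$
Each of the three bounds covers a case of interest.

**Example 1.** For uniform innovations, $\tau(e)=(3-e^2)/2$ and $K=5\sqrt3/4$, so $\omega<5/6$. A single bound on $\sigma/b$ therefore suffices for all $\delta\in[1/2,1)$ and all $\rho\in[0,1]$.

**Example 2.** Fix any $\varphi$ and $\delta$. Since $d\ge1-\delta$, the theorem applies to all $\rho\in[0,1]$ once $\sigma/b$ is small. In particular, for any $b$ and any stationary variance $\sigma^2/(1-\rho^2)$, it applies when $\rho$ is close enough to one.

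**Example 3.** Fix any $\varphi$ and $b$. Let a period have length $\Delta$, with $\delta=e^{-r_1\Delta}$, $\rho=e^{-r_2\Delta}$ and $\sigma^2$ proportional to $\Delta$. Then $d/\sigma\to0$ as $\Delta\to0$, so the theorem applies when decisions are frequent enough.

Under a unit root, the long-run policy has an exact closed form.

**Proposition 1.** *Under the conditions of Theorem 1, let $\rho=1$. Then, almost surely, $s(\eta_t,\varepsilon)\to\kappa\varepsilon$ uniformly in $\varepsilon$, and*
$$c(\eta_t)\to\frac{\kappa(1-\delta)}{\kappa(1-\delta)+\delta}\,b .$$

*Proof.* See the Appendix. ∎

## 5 Discretion and Welfare

Define a deterministic sequence by
$$\ell_0=\frac{1-\delta\rho}{1-\delta\rho+\gamma},\qquad \ell_{t+1}=(\rho-\gamma)\ell_t+(1-\rho)\ell_0 .$$

**Theorem 2 (Optimal Degree of Discretion).** *Fix $\varphi$, $\kappa$ and $\bar\omega<1$. Consider any sequence of economies with $\sigma/b\to0$ and $\omega\le\bar\omega$.*

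*(i) The optimal loss is*
$$L=(1+o(1))\,\frac{\kappa\sigma^2}2\,\ell_0^2 .$$

*(ii) If also $\delta\rho\to1$, the optimal degree of discretion at date $t$ is approximately $1-\ell_t$:*
$$\sup_t\ \mathbb E\,\big\|s'(\eta_t,\cdot)/\kappa-(1-\ell_t)\big\|_\infty=o(\ell_0).$$

*Proof.* See the Appendix. ∎

The relevant measure of time inconsistency is thus $b(1-\delta\rho)$. If it is much larger than $\sigma$, then $\ell_0$ is near one and no discretion is nearly optimal. If it is much smaller than $\sigma$, then $\ell_0$ is near zero and discretion is nearly complete from the start, even though $b/\sigma$ is large. In Example 3, the optimal loss is asymptotic to $\frac12(\kappa b(r_1+r_2)\Delta)^2$, while no discretion loses an amount of order $\Delta$. Between these extremes, discretion starts at an interior level and grows, as $\ell_t$ falls geometrically to $\ell_0(1-\rho)/(1-\rho+\gamma)$.

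These results do not cover unbounded innovations or innovations comparable in size to $b$, and I have not computed $\zeta$. For densities with $K\sqrt\kappa\ge3\sqrt3/2$, they also leave open a bounded intermediate range of $bd/\sigma$.

# Appendix

Dividing inflation and shocks by $b$, I set $b=1$. It suffices to prove each claim far enough along an arbitrary sequence of economies with $\sigma\to0$ and $\omega\le\bar\omega$. Passing to a subsequence, one of two cases holds.

- **Case 1:** $d$ is bounded away from zero.
- **Case 2:** $d\to0$, so that $\delta\to1$ and $\rho\to1$.

Unless a case is specified, constants $C$ and $O(\cdot)$ depend only on $\varphi,\kappa,\bar\omega$. All estimates are uniform in $\eta$, $\varepsilon$ and $Q$. Note that $1-\rho\le1-\delta\rho\le d\le2(1-\delta\rho)$.

Fix $\xi\in(0,1)$ with $(1+\xi)^2\max\{\kappa,\bar\omega\}<1$. Put $q=1/(\gamma+d)$ and $\bar q=(1+\xi)q$. For small $\sigma$,
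$$\gamma=\frac{q\sigma^2}\kappa,\qquad dq+\frac{\sigma^2q^2}\kappa=1,\qquad 1\le\bar q\le\frac4{\sigma+d}.\tag{7}$$

## A Solving the Optimality Conditions

Because $gf$ vanishes at both ends of $E$, integration by parts gives
$$\mathbb E\psi=\mathbb E[\Lambda\psi+g\psi']\quad\text{for every Lipschitz }\psi.\tag{8}$$
In particular, $\mathbb E\Lambda=1$.

**Lemma 2.** *Fix $\eta$, and let $(c,s,h,g,\nu)$ satisfy (4) and (5), with $s$ Lipschitz, $g\in C^1$ and $\Lambda>0$. Let $\tilde c$ be a number. Let $\tilde s\in L^2$ and $\tilde w,\tilde W\in L^1$ depend on $\varepsilon$ and a lottery, with $\mathbb E\tilde s=0$. Put $\tilde z=\tilde c+\tilde s-\varepsilon$ and $\tilde v=\mathbb E[\pi(\tilde c,\tilde s,\varepsilon)+\delta\tilde W\mid\varepsilon]$. If $\tilde v$ is Lipschitz and $\tilde v'=\mathbb E[\tilde z+\delta\rho\tilde w\mid\varepsilon]$, then*
$$\mathbb E\tilde v+\eta\,\mathbb E\tilde v'=\mathrm{const}-\tfrac12\mathbb E\Lambda\big[A(\tilde s-s)^2+(\tilde z-z)^2\big]+\delta\,\mathbb E\Lambda\big[\tilde W+h\tilde w\big],\tag{9}$$
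*where the constant does not depend on the variables with tildes.*

*Proof.* By (8) and (4), the left side equals
$$\mathbb E\big[\Lambda\pi(\tilde c,\tilde s,\varepsilon)+(\eta+g)\tilde z-\nu\tilde s\big]+\delta\,\mathbb E\Lambda[\tilde W+h\tilde w].$$
The first term is quadratic in $(\tilde c,\tilde s)$. At $(c,s)$, its pointwise derivative in $\tilde s$ is $\Lambda P+\eta+g-\nu=0$. By (8) and (5), its derivative in $\tilde c$ is $\mathbb E[-\Lambda z+\eta+g]=-c+\eta+\mathbb E[gs']=0$. Expanding around $(c,s)$ gives (9). ∎

**Candidate promise functions.** Let
$$\bar\eta=\min\Big\{\frac78,\ \frac{\kappa d}{\kappa d+\delta\rho^2}\Big\}\le d .$$
Let $\mathcal Q$ be the set of nondecreasing, $\bar q$-Lipschitz functions on $[0,\bar\eta]$ with
$$\eta/d\le Q(\eta)\le\kappa+(1-\kappa)\eta .$$
This set is convex and compact in the uniform norm, and it contains the upper bound. For $Q\in\mathcal Q$, extended as a constant beyond $\bar\eta$, define
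$$B(\eta)=\int_0^\eta u\,dQ(u)=\eta Q(\eta)-\int_0^\eta Q,\qquad \alpha(\eta)=\kappa(1-\eta)-\delta\rho\,Q(\rho\eta).$$
The function $\alpha$ is strictly decreasing, with $0<\alpha(0)\le\kappa$. Let $\eta^\circ>0$ be the largest point of $[0,\bar\eta]$ at which $\alpha\ge0$.

Either $\alpha(\eta^\circ)=0$, or else $\eta^\circ=7/8$ and $\rho<1/2$. Indeed, $\alpha(\eta)\le\kappa(1-\eta)-\delta\rho^2\eta/d$. So $\alpha(\bar\eta)>0$ forces $\bar\eta=7/8$ and $\delta\rho^2<1/8$.

**The one-period problem.** Fix $Q\in\mathcal Q$ and $\eta\in[0,\eta^\circ]$, and write $\alpha=\alpha(\eta)$. Let $\mathcal P$ be the compact convex set of nondecreasing, $(32\alpha/\kappa)$-Lipschitz functions $P$ on $E$ with $|\mathbb EP-(1-\eta)|\le\alpha\sigma$. Each of them satisfies $P=1-\eta+O(\alpha\sigma)$, so $1/10\le P\le3/2$.

Given $P\in\mathcal P$, let $\underline\varepsilon=\min E$ and define
$$M(\varepsilon)=\exp\int_{\underline\varepsilon}^\varepsilon\frac1P,\qquad n=\frac{\mathbb EM}{\mathbb E[M/P]},\qquad g(\varepsilon)=\frac1{M(\varepsilon)f(\varepsilon)}\int_{\underline\varepsilon}^\varepsilon\frac{M(n-P)f}{P}.$$
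Then $g$ vanishes at both ends of $E$, and $\Lambda=1+(gf)'/f$ satisfies $\Lambda P=n-g$. Since $n-P$ is nonincreasing, $g\ge0$. If $P$ is strictly increasing, then $g>0$ in the interior. Next define
$$r=\frac{\eta+g}{n-g},\qquad h=\rho Pr=\frac{\rho(\eta+g)}\Lambda,\qquad c=\eta+\kappa(n-\mathbb EP),\qquad R=\kappa P-\delta\rho\,Q(h).$$

The number $n$ is a weighted average of $P$, so $n-P=O(\alpha\sigma)$. By (8), $n-\mathbb EP=\mathbb E[g(1-P')]$. Also, $g'=\Lambda-1-gf'/f$, where $1/f=O(\sigma)$ and $f'/f=O(1/\sigma)$. It follows that
$$g+|c-\eta|\le C\alpha\sigma^2,\qquad |\Lambda-1|+|g'|+|r'|\le C\alpha\sigma,\qquad 0\le r\le C(\eta+\sigma^2).\tag{10}$$
Since $\bar q(\sigma+\eta)\le4$,
$$|h-\rho\eta|\le C\alpha\sigma(\sigma+\eta),\qquad R=\alpha(1+O(\sigma)).\tag{11}$$

Finally, put $H(u,\varepsilon)=\kappa u^2/2+\delta B(\rho u\,r(\varepsilon))$. Call $P\in\mathcal P$ a *stage solution* if
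$$\mathbb EP=1-c\qquad\text{and}\qquad H(P(\varepsilon),\varepsilon)-\int_{\underline\varepsilon}^\varepsilon R\ \text{ is constant on }E.\tag{12}$$

**Lemma 3.** *A stage solution exists. With $s=\kappa(\varepsilon-P+\mathbb EP)$, $\nu=n+\eta$ and $w=Q(h)$, every stage solution satisfies (3)–(5) and the following.*

*(i) $0\le h\le\eta^\circ$. If $\alpha>0$, then $g>0$ in the interior of $E$.*

*(ii) $w'\ge-C\rho\sigma\bar q$ and $\delta\rho w/(2P)\le s'\le\kappa$.*

*(iii) The number $V=c+\delta\rho\,\mathbb Ew$ satisfies $\eta/d\le V=\kappa+(1-\kappa)\eta-\alpha(1+O(\sigma))$.*

*Proof.* Fix $P\in\mathcal P$. On $u\in[1/16,3]$, the function $H$ increases in $u$ at rate at least $\kappa/16$. It is $C\alpha\sigma$-Lipschitz in $\varepsilon$, by (10) and $B'(x)\le\bar qx$. For $u_0\in[1/12,2]$, define $\tilde P$ by
$$H(\tilde P(\varepsilon),\varepsilon)=H(u_0,\underline\varepsilon)+\int_{\underline\varepsilon}^\varepsilon R .$$
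For small $\sigma$, this has a unique solution, and $\tilde P=u_0+O(\sigma)$. For $\varepsilon_1<\varepsilon_2$, (11) gives
$$\tfrac\alpha2(\varepsilon_2-\varepsilon_1)\le H(\tilde P(\varepsilon_2),\varepsilon_2)-H(\tilde P(\varepsilon_1),\varepsilon_2)\le2\alpha(\varepsilon_2-\varepsilon_1).$$
So $\tilde P$ is nondecreasing and $(32\alpha/\kappa)$-Lipschitz, and it is strictly increasing if $\alpha>0$.

The mean of $\tilde P$ is continuous and strictly increasing in $u_0$. Choose the $u_0$ for which it equals $1-c$. Then $\tilde P\in\mathcal P$ by (10). The map $P\mapsto\tilde P$ is continuous in the uniform norm, so Schauder's theorem gives a fixed point. Its fixed points are exactly the stage solutions.

At a stage solution, $1-As-z=P$, and (4) and (5) hold by construction. Since $(B\circ h)'=hw'$, differentiating (12) gives
$$\kappa PP'+\delta hw'=R.\tag{13}$$
This is (3), because $s'=\kappa(1-P')$.

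For (i), suppose first that $\alpha(\eta^\circ)=0$. Then $\alpha\le(\kappa+\bar q)(\eta^\circ-\eta)$, and (11) gives $h\le\eta+C\sigma(\eta^\circ-\eta)\le\eta^\circ$. Otherwise, $h\le\eta/2+C\sigma\le7/8=\eta^\circ$. Positivity of $g$ follows from strict monotonicity of $P$.

For (ii), $P'\ge0$ gives $s'\le\kappa$ and $h'=\rho(rP'+Pr')\ge-C\rho\sigma$. The bound on $w'$ follows. Since $\bar qh\le2h/d\le2w$, equation (3) gives $Ps'\ge\delta\rho w(1-C\sigma)$.

For (iii), (5) and (ii) give $c\ge\eta$. Jensen's inequality gives $\mathbb Eh\ge\rho\eta\,\mathbb E[1/\Lambda]\ge\rho\eta$. So $V\ge\eta+\delta\rho^2\eta/d=\eta/d$. Finally, $V=c+\kappa\,\mathbb EP-\mathbb ER=\kappa+(1-\kappa)c-\mathbb ER$, and (10) and (11) apply. ∎

The next lemma is the curvature bound.

**Lemma 4.** *Fix $Q\in\mathcal Q$. The stage solution at each $\eta\in[0,\eta^\circ]$ is unique, and its $V$ is a nondecreasing, $\bar q$-Lipschitz function of $\eta$.*

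*Proof.* Take stage solutions at $\eta_1$ and $\eta_2$, and let $\Delta$ denote the difference between them. Put $v_i=\pi(c_i,s_i,\varepsilon)-\delta B(h_i)$. By (3), $v_i'=z_i+\delta\rho w_i$. Since $Q$ is nondecreasing and $\bar q$-Lipschitz,
$$B(h_j)-B(h_i)-h_i(w_j-w_i)=\int_{h_i}^{h_j}(u-h_i)\,dQ(u)\ge\frac{(\Delta w)^2}{2\bar q}.$$
Applying (9) at $\eta_i$ to both solutions therefore gives
$$\mathbb Ev_j+\eta_iV_j\le\mathbb Ev_i+\eta_iV_i-\tfrac12G_i,\qquad G_i=\mathbb E\Lambda_i\Big[A(\Delta s)^2+(\Delta z)^2+\frac\delta{\bar q}(\Delta w)^2\Big].\tag{14}$$
Adding the two inequalities yields $\Delta\eta\,\Delta V\ge(G_1+G_2)/2$. This proves uniqueness and monotonicity. The Lipschitz bound follows once I show that $(\Delta V)^2\le\bar qG_i$ whenever $|\Delta\eta|\le\sigma^2$.

Fix $i$. Write $\bar w=\mathbb E[\Lambda_i\Delta w]$ and $w^\perp=\Delta w-\bar w$. Let $\|\cdot\|$ be the $L^2(f)$ norm, and put
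$$N^2=(\Delta c)^2+\frac{\|\Delta s\|^2}\kappa+\frac{\delta\|w^\perp\|^2}{\bar q}.$$
Since $\mathbb E\Delta s=0$ and $\Lambda_i=1+O(\sigma)$,
$$G_i=\frac{\delta\bar w^2}{\bar q}+(1+O(\sigma))N^2 .$$
Moreover, $\Delta V=X+\delta\rho\bar w$, where
$$X=\Delta c+\delta\rho\,\mathbb E[(1-\Lambda_i)w^\perp]=\Delta c+o(N).$$

**Case 1.** Here $G_i\ge\delta\bar w^2/\bar q+(1-o(1))X^2$. The Cauchy–Schwarz inequality and $\sigma\bar q\to0$ give
$$(\Delta V)^2\le\Big(1+\delta\rho^2\bar q-\frac{\sigma^2\bar q^2}\kappa+o(1)\Big)G_i.\tag{15}$$

**Case 2.** The negative term in (15) now has to come from the incentive constraint. Integration by parts gives
$$\mathbb E[\varepsilon\Delta v]=\sigma^2\,\mathbb E\big[\tau(\varepsilon/\sigma)(\Delta z+\delta\rho\Delta w)\big].\tag{16}$$
The kernel $\tau$ is bounded with mean one. So the right side equals
$$\sigma^2\delta\rho\bar w+O(\sigma^2)\big(|\Delta c|+\|\Delta s\|+\|w^\perp\|\big).$$

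On the left side, $\Delta\pi=(1-A\bar s-\bar z)\Delta s-\bar z\Delta c$, where $\bar s$ and $\bar z$ are averages of the two solutions. We have $\bar s=O(\sigma)$, $\bar z=O(\sigma+d)$ and $\mathbb E[\varepsilon\bar z]=O(\sigma^2)$. Hence
$$|\mathbb E[\varepsilon\Delta\pi]|\le(1+o(1))\sigma\|\Delta s\|+C\sigma^2|\Delta c|.$$
Also, $\Delta B(h)=\tilde h\Delta w$ for some $\tilde h$ between $h_1$ and $h_2$. By (11), $\tilde h=\rho\eta_1+O(\sigma(\sigma+d))$. Since $\mathbb E\varepsilon=0$,
$$|\mathbb E[\varepsilon\Delta B(h)]|\le C\sigma^2(\sigma+d)|\bar w|+C\sigma(\sigma+d)\|w^\perp\|.$$

By (7), $(\sigma+d)\|w^\perp\|=o(N)$. Dividing (16) by $\sigma$ thus gives $\sigma|\bar w|\le\|\Delta s\|+o(N)$. Consequently,
$$G_i\ge\frac{\delta\bar w^2}{\bar q}+(1-o(1))\Big(X^2+\frac{\sigma^2\bar w^2}\kappa\Big).$$
By the Cauchy–Schwarz inequality,
$$(\Delta V)^2\le\Big(1+o(1)+\frac{\delta\rho^2\bar q}{1+(1-o(1))\sigma^2\bar q/(\delta\kappa)}\Big)G_i .$$
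Since $\sigma\bar q$ is bounded and $\rho\to1$, expanding the fraction gives (15) again.

In both cases, the coefficient in (15) is $\bar q+1-d\bar q-\sigma^2\bar q^2/\kappa+o(1)$. By (7), it is at most $\bar q-\xi+o(1)$. ∎

**Lemma 5.** *For some $Q\in\mathcal Q$, the stage solutions satisfy (6) on $[0,\eta^\circ]$. They depend continuously on $\eta$ in the uniform norm.*

*Proof.* Let $TQ(\eta)$ be the $V$ of the stage solution for $\eta\le\eta^\circ$, and let it be $\kappa+(1-\kappa)\eta$ for $\eta^\circ<\eta\le\bar\eta$. If $\eta^\circ<\bar\eta$, then $\alpha(\eta^\circ)=0$, so the two pieces meet by Lemma 3(iii). Lemmas 3 and 4 then give $TQ\in\mathcal Q$.

Suppose that $(Q_k,\eta_k)\to(Q,\eta)$ with $\alpha_k(\eta_k)\ge0$. The stage solutions are bounded and equi-Lipschitz. Each of their limit points lies in $\mathcal P$ and satisfies (12). By uniqueness, they converge to the stage solution at $(Q,\eta)$. This proves continuity in $\eta$.

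Together with Lemma 3(iii) at points where $\alpha\le0$, it also shows that $TQ_k\to TQ$ pointwise. The convergence is uniform by the common Lipschitz bound. Schauder's theorem gives $Q=TQ$. ∎

From now on, $Q$ is this fixed point. Write $p=p(\eta)=\alpha(\eta)/\kappa$, and evaluate $\tau$ and $\tau'$ at $\varepsilon/\sigma$.

**Lemma 6.** *In Case 2,*
$$P'=p(1+o(1)),\qquad h'=p\big(\eta+\sigma\tau'+o(\sigma+\eta)\big),\qquad \mathbb Eh=\rho\eta+p\sigma^2(1+o(1)).$$
*The first estimate also holds in Case 1 at $\eta=0$.*

*Proof.* By (10), $|h'|\le C\alpha(\sigma+\eta)$, so $|w'|\le C\alpha$. In both situations, $h=o(1)$ and $P=1+o(1)$. The first estimate now follows from (11) and (13).

It implies $P-\mathbb EP=p(\varepsilon+o(\sigma))$, and hence
$$\Lambda-1=\frac{n-g-P}{P}=-p(\varepsilon+o(\sigma)).$$
Integrating $(gf)'=(\Lambda-1)f$ gives $g=p\sigma^2(\tau+o(1))$. Then $g'=\Lambda-1-gf'/f=p\sigma(\tau'+o(1))$.

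The second estimate follows from $h'=\rho(rP'+Pr')$ and $r'=(1+o(1))g'$. The third follows from $h=\rho(\eta+g)/\Lambda$ and $\mathbb E[1/\Lambda]=1+O(p^2\sigma^2)$. ∎

## B Proof of Theorem 1

Consider the recursive mechanism given by Lemma 5. It satisfies (3)–(6). Lemma 3 gives part (ii) of the theorem.

If $\rho=0$, then $h=0$, and (3) and (5) give $s\equiv0$. If $\rho>0$, then $h>0$ in the interior of $E$, because $\eta>0$ or $\alpha>0$. Thus $w\ge h/d>0$ there, and Lemma 3(ii) shows that $s$ is strictly increasing. This proves part (iii). It remains to prove incentive compatibility, optimality and uniqueness.

**The value of the mechanism.** Let $\bar v(\eta)=\mathbb E[\pi-\delta B(h)]$ at state $\eta$. By (14),
$$\bar v(\eta)+\eta Q(\eta)=\max_{\tilde\eta}\,[\bar v(\tilde\eta)+\eta Q(\tilde\eta)].$$
This function is convex with the continuous subgradient $Q$. Hence $\bar v(\eta)=\bar v(0)-B(\eta)$. Define
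$$W^*(\eta)=\frac{\bar v(0)}{1-\delta}-B(\eta),\qquad v(\eta,\varepsilon)=\pi(c,s,\varepsilon)+\delta W^*(h).\tag{17}$$
Then $\mathbb Ev(\eta,\varepsilon)=W^*(\eta)$. Since $W^*$ is bounded, it is the payoff from truthful reporting. By (3) and (6), $v'=z+\delta\rho w$ and $\mathbb Ev'(\eta,\varepsilon)=Q(\eta)$.

**Optimality and uniqueness.** Put $J(\eta)=W^*(\eta)+\eta Q(\eta)$. Let $\Gamma$ be the supremum of $W+\eta V-J(\eta)$ over all $\eta\in[0,\eta^\circ]$ and all incentive compatible mechanisms. Maximizing term by term gives
$$W+\eta V\le\frac1{2A(1-\delta)}+\frac{\eta^2}{2d},$$
so $\Gamma<\infty$.

By (1), Lemma 2 applies to the first period $(\tilde c,\tilde s)$ of any incentive compatible mechanism. It also applies to the candidate. Subtracting the two identities gives
$$W+\eta V-J(\eta)=-\tfrac12\mathbb E\Lambda\big[A(\tilde s-s)^2+(\tilde z-z)^2\big]+\delta\,\mathbb E\Lambda\big[W^++hV^+-J(h)\big].$$
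Since $\Lambda>0$, $\mathbb E\Lambda=1$ and $h\in[0,\eta^\circ]$, we obtain $\Gamma\le\delta\Gamma$. Thus $\Gamma\le0$. At $\eta=0$, this says that $W\le W^*(0)$.

Equality forces $\tilde s=s$, $\tilde c=c$ and $W^++hV^+=J(h)$ almost surely. By induction, any mechanism attaining $W^*(0)$ agrees with the candidate almost surely at every date.

**Global incentive compatibility.** On $E$, $v''=m-1$, where $m=s'+\delta\rho w'$. Outside $E$, set $m=\kappa(1-\eta)-\alpha(\eta)\in[0,\kappa]$. Extend $v(\eta,\cdot)$ to a $C^1$ function on $\mathbb R$ with $v''=m-1$.

Under an arbitrary reporting strategy, let $y_t=\theta_t-\rho\hat\theta_{t-1}$. The bank's period payoff is $\pi(c(\eta_t),s(\eta_t,\hat\varepsilon_t),y_t)$, and
$$y_{t+1}=\varepsilon_{t+1}+\rho(y_t-\hat\varepsilon_t).$$
Fix $\eta$ and a report $\hat\varepsilon\in E$, and evaluate $s$ and $h$ at that report. Define
$$D(y)=v(\eta,y)-\pi(c,s,y)-\delta\,\mathbb Ev\big(h,\varepsilon+\rho(y-\hat\varepsilon)\big).$$

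It suffices to show that $D\ge0$ on $\mathbb R$. Iterating this inequality then bounds the payoff of every strategy by $v(\eta,y)$. The terminal term vanishes, because $y_t$ grows at most linearly in $t$ and $v$ at most quadratically in $y$. After a truthful history, $y$ is the current innovation, and truth-telling attains the bound.

The properties of (17) give $D(\hat\varepsilon)=D'(\hat\varepsilon)=0$. Moreover, $D'$ is Lipschitz, and
$$D''(y)=m(\eta,y)+\delta\rho^2\Big(1-\mathbb Em\big(h,\varepsilon+\rho(y-\hat\varepsilon)\big)\Big).\tag{18}$$
I show that (18) is nonnegative.

**Case 1.** Lemma 3(ii) gives $m\ge-C\delta\rho^2\sigma\bar q$, where $\sigma\bar q\to0$. For an upper bound, use $h'\le hP'/P+C\sigma$, $\bar qh\le(1+\xi)w$, and $\delta\rho w\le\kappa P$. The last inequality holds because $R\ge0$. Since $0\le P'\le1$,
$$m\le\kappa(1-P')+(1+\xi)\kappa P'+o(1)\le(1+\xi)\kappa+o(1).$$
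The resulting bounds on $m$ hold in every state, and also outside $E$. Therefore
$$D''\ge\delta\rho^2\big(1-(1+\xi)\kappa-o(1)\big)\ge0 .$$

**Case 2.** Set $\tau'=0$ outside the support. Almost everywhere on $E$, $w'$ equals $h'$ times a number in $[0,\bar q]$. Lemma 6 therefore gives, on all of $\mathbb R$,
$$-\bar qp\sigma\tau'_--o(1)\le m-\kappa(1-p)\le\bar qp(\eta+\sigma\tau'_+)+o(1).$$
By (11), $\bar q|h-\eta|\le\bar q(1-\rho)\eta+C\sigma=o(1)$. Hence $p(h)=p(\eta)+o(1)$. Under any translate of $f$, the expectation of $\tau'_+$ is at most $\max\varphi\int\tau'_+$. Substituting into (18),
$$D''\ge1-\bar qp(\eta+K\sigma)-o(1).$$

In this case $\alpha(\eta^\circ)=0$, so
$$\kappa p\le(\kappa+\bar q)(\bar\eta-\eta).\tag{19}$$
Put $a=\eta/\bar\eta\in[0,1]$. Since $\bar\eta=\kappa d(1+o(1))$, we have $p\le\bar qd(1-a)+o(1)$ and $\bar q\eta=\kappa\bar qda+o(1)$. Using $qd\le1$ and $\omega=K\sigma q^2d$,
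$$\bar qp(\eta+K\sigma)\le(1+\xi)^2(1-a)(\kappa a+\omega)+o(1)\le(1+\xi)^2\max\{\kappa,\bar\omega\}+o(1).$$
By the choice of $\xi$, $D''>0$ eventually. ∎

## C Proof of Proposition 1

When $\rho=1$, Jensen's inequality gives $\mathbb Eh\ge\eta+\mathbb E[g/\Lambda]$. Since $\eta_t$ is bounded, the nonnegative drifts $\mathbb E[g/\Lambda]$, evaluated at $\eta_t$, have a finite expected sum. They therefore tend to zero almost surely. By Lemmas 3 and 5, the drift is continuous in $\eta$ and positive on $[0,\eta^\circ)$. Hence $\eta_t\to\eta^\circ$ almost surely.

Since $\rho\ge1/2$, we have $\alpha(\eta^\circ)=0$. At that state $P$ is constant, $g=0$, $s=\kappa\varepsilon$ and $c=h=\eta^\circ$. Equation (6) gives $Q(\eta^\circ)=\eta^\circ/(1-\delta)$. So $\alpha(\eta^\circ)=0$ reads
$$\kappa(1-\eta^\circ)=\frac{\delta\eta^\circ}{1-\delta}.$$
Solving for $\eta^\circ$ and using continuity in $\eta$ completes the proof. ∎

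## D Proof of Theorem 2

By (2) and (17),
$$L=\frac{c^2}2+\frac\kappa2\operatorname{Var}P+\delta\,\mathbb EB(h),$$
with every term evaluated at $\eta=0$. There $c$ and $h$ are $O(p\sigma^2)$, and $B(h)\le\bar qh^2/2=O(p^2\sigma^3)$. Lemma 6 gives
$$L=(1+o(1))\frac{\kappa\sigma^2}2\,p(0)^2 .$$
For part (i), it remains to show that $p(0)=(1+o(1))\ell_0$.

**Case 1.** By (6), the nonnegative function $Y(\eta)=Q(\eta)-\eta/d$ satisfies
$$Y(\eta)=c-\eta+\frac{\delta\rho}d(\mathbb Eh-\rho\eta)+\delta\rho\,\mathbb EY(h)$$
on $[0,\eta^\circ]$. By (10) and (11), $\max Y\to0$. Thus $p(0)=1-\delta\rho Q(0)/\kappa\to1$. Since $\gamma\to0$, also $\ell_0\to1$.

**Case 2.** By (19), $p\le Cqd\le C\ell_0$. In particular, $\gamma p=O(d)$ and $p\sigma^2=o(d)$.

Define $\lambda$ on $[0,\eta^\circ]$ by $Q(\eta)=\kappa+(1-\kappa)\eta-\kappa\lambda(\eta)$. Lemma 3(iii) gives $\lambda=p(1+O(\sigma))$. Substituting into (6) and using Lemma 6,
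$$\lambda(\eta)-\delta\rho\,\mathbb E\lambda(h)=1-\delta\rho-\frac\eta\kappa+o(d).$$
Let $\lambda^*(\eta)=\ell_0-q\eta/\kappa$ and $Y=\lambda-\lambda^*$. Lemma 6 and (7) give
$$\begin{aligned}\lambda^*(\eta)-\delta\rho\,\mathbb E\lambda^*(h)&=(1-\delta\rho)\ell_0-\frac{dq\eta}\kappa+\gamma\lambda(\eta)+o(d)\\&=1-\delta\rho-\frac\eta\kappa+\gamma Y(\eta)+o(d).\end{aligned}$$
Subtracting, $(1+\gamma)Y(\eta)=\delta\rho\,\mathbb EY(h)+o(d)$. Hence
$$\max|Y|\le\frac{o(d)}{1-\delta\rho+\gamma}=o(\ell_0).$$
It follows that
$$p(\eta)=\lambda^*(\eta)+o(\ell_0)\quad\text{uniformly on }[0,\eta^\circ].\tag{20}$$
Setting $\eta=0$ proves part (i).

**The path of discretion.** If $\delta\rho\to1$, Case 2 applies. Put $Z_t=\lambda^*(\eta_t)$, so that $Z_0=\ell_0$. By Lemma 6 and (20),
$$\mathbb E[Z_{t+1}\mid\eta_t]=(\rho-\gamma)Z_t+(1-\rho)\ell_0+o(\gamma\ell_0).$$
By (11), $Z_{t+1}$ differs from this conditional mean by at most $C\sigma\ell_0$. These differences are orthogonal across dates, and eventually $0\le\rho-\gamma\le1-\gamma$. Solving the recursion gives
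$$\sup_t\mathbb E(Z_t-\ell_t)^2\le o(\ell_0^2)+\frac{C\sigma^2\ell_0^2}\gamma=o(\ell_0^2),$$
because $\sigma^2/\gamma=\kappa(\gamma+d)\to0$. Finally, Lemma 6 and (20) give $1-s'(\eta_t,\cdot)/\kappa=P'=Z_t+o(\ell_0)$ uniformly on $E$. This proves part (ii). ∎

## References

Amador, M. and K. Bagwell (2013). "The Theory of Optimal Delegation with an Application to Tariff Caps." *Econometrica* 81.

Amador, M., I. Werning and G.-M. Angeletos (2006). "Commitment vs. Flexibility." *Econometrica* 74.

Athey, S., A. Atkeson and P. J. Kehoe (2005). "The Optimal Degree of Discretion in Monetary Policy." *Econometrica* 73.

Barro, R. J. and D. B. Gordon (1983). "A Positive Theory of Monetary Policy in a Natural Rate Model." *Journal of Political Economy* 91.

Battaglini, M. and R. Lamba (2019). "Optimal Dynamic Contracting: The First-Order Approach and Beyond." *Theoretical Economics* 14.

Canzoneri, M. B. (1985). "Monetary Policy Games and the Role of Private Information." *American Economic Review* 75.

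Clayton, C. and A. Schaab (2025). "A Theory of Dynamic Inflation Targets." *American Economic Review* 115.

Cukierman, A. and A. H. Meltzer (1986). "A Theory of Ambiguity, Credibility, and Inflation under Discretion and Asymmetric Information." *Econometrica* 54.

Eső, P. and B. Szentes (2007). "Optimal Information Disclosure in Auctions and the Handicap Auction." *Review of Economic Studies* 74.

Halac, M. and P. Yared (2014). "Fiscal Rules and Discretion under Persistent Shocks." *Econometrica* 82.

Kapička, M. (2013). "Efficient Allocations in Dynamic Private Information Economies with Persistent Shocks: A First-Order Approach." *Review of Economic Studies* 80.

Kydland, F. E. and E. C. Prescott (1977). "Rules Rather than Discretion: The Inconsistency of Optimal Plans." *Journal of Political Economy* 85.

Marcet, A. and R. Marimon (2019). "Recursive Contracts." *Econometrica* 87.

Pavan, A., I. Segal and J. Toikka (2014). "Dynamic Mechanism Design: A Myersonian Approach." *Econometrica* 82.

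Stein, C. (1986). *Approximate Computation of Expectations.* Institute of Mathematical Statistics.

Vickers, J. (1986). "Signalling in a Model of Monetary Policy with Incomplete Information." *Oxford Economic Papers* 38.

Waki, Y., R. Dennis and I. Fujiwara (2018). "The Optimal Degree of Monetary Discretion in a New Keynesian Model with Private Information." *Theoretical Economics* 13.
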